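\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exemple}[theo]{Example}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\def\CM{\mathbb{C}}\def\ZM{\mathbb{Z}}
\def\XC{\mathcal{X}}\def\ZC{\mathcal{Z}}\def\GC{\mathcal{G}}
\def\LG{\mathfrak{L}}\def\db{\mathbf{d}}\def\wb{\mathbf{w}}
\def\eu{\mathrm{eu}}\def\reg{\mathrm{reg}}
\def\inn{\mathrm{in}}\def\out{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Automorphism orbits in Calogero-Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Berest-Wilson transitivity theorem to the Calogero-Moser spaces of all finite Coxeter groups and of the groups $G(\ell,1,n)$, at all parameters: the symplectic leaves are the orbits of an explicit group of automorphisms. In type $G(\ell,1,n)$ with $a\ne0$, the action on each leaf is infinitely transitive. We also prove the Bocklandt-Le Bruyn transitivity conjecture for instanton moduli spaces of any rank and for Dynkin quivers framed at every vertex, and we show that it is false in general.
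\end{abstract}

\maketitle

\section{Introduction}

Berest and Wilson \cite{BW} proved that the transformations $(X,Y)\mapsto(X,Y+p(X))$ and $(X,Y)\mapsto(X+p(Y),Y)$ generate a transitive group of automorphisms of the Calogero-Moser space of $\mathfrak S_n$. This paper is about the problem of extending their theorem.

For quiver varieties, the expected extension is known as the Bocklandt-Le Bruyn conjecture, see \cite{CEET} and \S\ref{subs:group}. Its infinitesimal version holds for every quiver \cite{BLB,Gin}. The conjecture itself was proved for the Jordan quiver with framing of rank $2$ by Bielawski and Pidstrygach \cite{BP}, and for cyclic quivers with framing of rank $1$ and generic parameter by Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET}. For the Jordan quiver in higher rank, Tacchella \cite{Tac} connected the points of a dense open subset. For $\mathfrak S_n$, infinite transitivity was conjectured in \cite{BEE} and proved by Kuyumzhiyan \cite{Kuy}.

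Our first main result is Theorem \ref{thm:orbits}. It says that, for a finite Coxeter group or for $G(\ell,1,n)$, and for every parameter, the symplectic leaves of the Calogero-Moser space are the orbits of a group generated by finitely many Hamiltonian $\mathbb G_a$-actions. In types $A$, $B$ and $D$ this can be deduced quickly from a theorem of Wallach \cite{Wal} on Poisson generators. Our proof needs such a theorem only for $A_n$, $D_n$ and the dihedral groups. The statement fails for $G_{16}$ (Example \ref{ex:G16}).

The second main result is Theorem \ref{thm:infinite}: for the cyclic quiver with framing of rank $1$ and $a\neq0$, the action on every leaf is infinitely transitive. This contains the transitivity theorem of \cite{CEET} and infinite transitivity for $\mathfrak S_n$. Theorem \ref{thm:framed} proves the Bocklandt-Le Bruyn conjecture for the Jordan quiver in all ranks and for Dynkin quivers framed at every vertex. Finally, an elementary argument shows that the conjecture is false in general, and that for the Calogero-Moser spaces of wreath products $\Gamma\wr\mathfrak S_n$ it holds exactly when $\Gamma$ is cyclic (Corollary \ref{coro:wreath}). We do not classify all the quivers, or all the complex reflection groups, for which transitivity holds.

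The reduction to the open leaf in Theorem \ref{thm:infinite} comes from Maksimau's description of symplectic leaves \cite{Mak}, see also \cite{BMS}. There, a point is split into a part that moves and a part that is rigid. After the rigid part is discarded, reflection isomorphisms turn the leaf into the open leaf of a smaller Calogero-Moser space. In \S\ref{subs:reduction} we show that this procedure commutes with the automorphisms. In \S\ref{sec:orbits} we split an orbit in a similar way, using the completions of \cite{BE,Bel1}. Passing from Poisson generators to transitivity (Lemma \ref{lem:general}) is standard; compare \cite{And}.

\section{Preliminaries}

\subsection{Hamiltonian flows}
All varieties are complex and reduced. Let $\XC$ be an affine Poisson variety with finitely many symplectic leaves. The leaves are smooth, connected and locally closed, and their tangent spaces are spanned by the Hamiltonian vector fields $\xi_f=\{f,\cdot\}$, see \cite{BG}.

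Let $G$ be a group of automorphisms generated by a family of algebraic actions of $\mathbb G_a$ or $\CM^\times$. Its orbits are irreducible, smooth and locally closed \cite[\S1]{AFKKZ}. If these actions are Hamiltonian, then each orbit lies in a leaf. The functions $f$ such that $\xi_f$ is tangent to a given orbit form a Poisson subalgebra of $\CM[\XC]$. Since the leaves are connected, we get the following lemma.

\begin{lem}\label{lem:general}
Assume that $G$ is generated by Hamiltonian actions as above.

$(a)$ If all the orbits in a leaf $\LG$ have dimension $\dim\LG$, then $\LG$ is an orbit.

$(b)$ If the Hamiltonians generate $\CM[\XC]$ as a Poisson algebra, then every leaf is an orbit.
\end{lem}

An action is \emph{infinitely transitive} if, for every $s\geqslant1$, it is transitive on the $s$-tuples of distinct points.

\subsection{Calogero-Moser spaces}\label{subs:CM}
Let $W\subset \mathrm{GL}(V)$ be a complex reflection group and let $c$ be a conjugation invariant function on its reflections. Denote by $H_c$ the rational Cherednik algebra at $t=0$, by $Z_c$ its center and by $\ZC_c=\ZC_c(V,W)$ the spectrum of $Z_c$. Set $A=\CM[V]^W$ and $A^\vee=\CM[V^*]^W$. We use the following facts, see \cite{EG,BG,BR}.
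\begin{itemize}
\item The variety $\ZC_c$ is irreducible and Poisson. It has finitely many leaves, and its smooth locus is the open leaf.
\item The algebras $A$ and $A^\vee$ lie in $Z_c$, and the resulting morphism $(\pi,\pi^\vee)\colon\ZC_c\to V/W\times V^*/W$ is finite.
\item Filter $H_c$ by putting $V^*$ and $W$ in degree $0$ and $V$ in degree $1$. Then $F_0Z_c=A$ and $\gr Z_c=\CM[V\times V^*]^W$. The bracket has degree $-1$ and induces the standard bracket on $\gr Z_c$.
\item The grading $\deg V^*=1$, $\deg V=-1$, $\deg W=0$ defines a $\CM^\times$-action on $\ZC_c$ with finitely many fixed points. Its Hamiltonian is the Euler element $\eu\in F_1Z_c$, whose symbol is the natural pairing on $V\times V^*$.
\item Exchanging $V$ and $V^*$ gives a Poisson isomorphism $\ZC_c(V,W)\simeq\ZC_{c^\vee}(V^*,W)$, for a suitable $c^\vee$, which exchanges $A$ and $A^\vee$.
\end{itemize}
A point of $\ZC_c$ is \emph{cuspidal} if it is a leaf. Each irreducible character $\chi$ of $W$ gives a fixed point, namely the support of the baby Verma module of $\chi$. All fixed points arise in this way, and the fibres of this map are the \emph{Calogero-Moser families}.

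For $f\in A$, the derivation $\xi_f$ lowers the filtration, so it is locally nilpotent. By symmetry, the same is true for $f\in A^\vee$.

\begin{defi}
Choose basic homogeneous invariants of $A$ and of $A^\vee$. Let $G_c\subset\Aut(\ZC_c)$ be the group generated by the $2\dim V$ one-parameter groups $\exp(t\xi_f)$, where $f$ is one of these invariants.
\end{defi}

The group $\CM^\times$ normalizes $G_c$. We set $G_c^+=G_c\cdot\CM^\times$.

\subsection{Completions}
Fix $b\in V$. Let $W'$ be its stabilizer and let $V=V^{W'}\oplus V'$ be the $W'$-stable decomposition. The image $S$ in $V/W$ of the set of points with stabilizer $W'$ is the \emph{stratum} of $b$. It is irreducible of dimension $d=\dim V^{W'}$.

Let $c'$ be the restriction of $c$ to $W'$. We denote by $\ZC'$, $Z'$, $A'$ and $\eu'$ the objects attached to $(V',W',c')$. The completion $\widehat A$ of $A$ at the image $\bar b$ of $b$ is also the completion of $\CM[V^{W'}]\otimes A'$ at $(b,0)$.

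\begin{prop}[\cite{BE,Bel1}]\label{prop:BE}
There is an isomorphism of filtered Poisson $\widehat A$-algebras
$$
\widehat Z:=\widehat A\otimes_AZ_c\ \simeq\ \widehat A\otimes_{\CM[V^{W'}]\otimes A'}\big(\CM[T^*V^{W'}]\otimes Z'\big)
$$
which induces the natural identification of the associated graded algebras.
\end{prop}

The assertion on filtrations is visible in the formula of \cite[Theorem 3.2]{BE}, which modifies each element of $V$ by a term of degree $0$.

Thus a point $p\in\pi^{-1}(\bar b)$ determines a point $p'\in\ZC'$ and a decomposition
$$
T_p\ZC_c=T^0_p\oplus T_{p'}\ZC',
$$
where $T_p^0$ is the tangent space to $T^*V^{W'}$. The rank of the Poisson structure at $p$ is $2d$ plus its rank at $p'$.

\section{Orbits in Calogero-Moser spaces}\label{sec:orbits}

\subsection{Splitting an orbit}

\begin{lem}\label{lem:moving}
Let $O$ be an orbit of $G_c$ or of $G_c^+$, and let $p\in O\cap\pi^{-1}(\bar b)$.

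$(a)$ The space $T_pO$ contains $T^0_p$ and the vectors $\xi_f(p')$ for $f\in A'$.

$(b)$ If $O$ is a $G_c^+$-orbit, then $T_pO$ also contains $\xi_{\eu'}(p')$.
\end{lem}
\begin{proof}
Let $\widehat I\subset\widehat Z$ be the ideal generated by the ideal of $\overline O$. Set
$$
P=\{g\in\widehat Z;\ \{g,\widehat I\}\subset\widehat I\}.
$$
This is a Poisson subalgebra, and $\xi_g(p)\in T_pO$ for $g\in P$. It contains $A$ and $A^\vee$. It also contains $\widehat A$, because for $\varphi\in\widehat A$ the derivation $\xi_\varphi$ is an $\widehat A$-linear combination of the $\xi_f$ with $f$ a basic invariant. In particular $A'\subset P$.

Let $x_1,\dots,x_d,\eta_1,\dots,\eta_d$ be the standard coordinates on $T^*V^{W'}$. We have $x_i\in\widehat A\subset P$. Let us show that $\eta_i\in P$.

Take $x\in(V^{W'})^*=(V^*)^{W'}$, viewed as an element of $\widehat A$, and a homogeneous $g\in A^\vee$ of degree $k\geqslant1$. The element $\xi_x^{\,k-1}(g)$ lies in $P\cap F_1\widehat Z$. Its symbol is $\pm(k-1)!\,dg_x$, where $dg_x$ is the differential of $g$ at the point $x\in V^*$. This differential is a $W'$-invariant vector of $V$.

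The morphism $(V^*)^{W'}\to V^*/W$ is finite, so it is an immersion at a general point $x$. For such an $x$, the vectors $dg_x$ span $V^{W'}$. Hence $P$ contains an element of $\eta_i+F_0\widehat Z$. Since $F_0\widehat Z=\widehat A\subset P$, we get $\eta_i\in P$. This proves $(a)$.

In case $(b)$ we have $\eu\in P$. Comparing symbols gives $\eu-\sum_ix_i\eta_i-\eu'\in\widehat A$. Hence $\eu'\in P$.
\end{proof}

\begin{defi}
A point $p\in\ZC_c$ is \emph{inert} if it is fixed by $\CM^\times$ and $\xi_f(p)=0$ for all $f\in A$.
\end{defi}

\begin{prop}\label{prop:criterion}
Assume that, for each parabolic subgroup $W'\subset W$, all inert points of $\ZC_{c'}(V',W')$ and of $\ZC_{c'^\vee}(V'^*,W')$ are cuspidal. Then the $G_c$-orbits are the symplectic leaves.
\end{prop}
\begin{proof}
Let $O$ be a $G_c^+$-orbit, contained in a leaf $\LG$. After exchanging $V$ and $V^*$ if necessary, we may assume $\dim\pi^\vee(O)\leqslant\dim\pi(O)$. Since $\pi(O)$ is irreducible, some stratum $S$ contains a dense open subset of it. Set $d=\dim S$ and choose $p\in O$ over $S$.

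The morphism $(\pi,\pi^\vee)$ is finite, so
$$
\dim O\leqslant\dim\pi(O)+\dim\pi^\vee(O)\leqslant 2d.
$$
By Lemma \ref{lem:moving}, this forces $T_pO=T_p^0$. The vectors $\xi_{\eu'}(p')$ and $\xi_f(p')$, $f\in A'$, belong to both $T_pO$ and $T_{p'}\ZC'$, so they vanish. Thus $p'$ is inert, hence cuspidal. The Poisson structure then has rank $2d$ at $p$, and we get $\dim\LG=2d=\dim O$.

By Lemma \ref{lem:general}, each leaf is a $G_c^+$-orbit. Moreover, Lemma \ref{lem:moving} $(a)$ shows that the $G_c$-orbit of the point $p$ above has dimension $2d$. The other $G_c$-orbits in $\LG$ are its translates by $\CM^\times$. They have the same dimension, and Lemma \ref{lem:general} applies again.
\end{proof}

\subsection{$\CM^\times$-fixed points}

\begin{lem}\label{lem:weights}
Assume that $W$ contains the $m$-th roots of unity as scalars. Assume also that there is $f\in A$, homogeneous of degree $m$, whose restriction to $V^{W'}$ is nonzero for each parabolic subgroup $W'$ with $V^{W'}\neq0$. Then each inert point is cuspidal.
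\end{lem}
\begin{proof}
Let $p$ be a fixed point in a leaf $\LG$ of dimension $2d>0$. We show that $\xi_f(p)\ne0$.

The fixed points are isolated and $\CM^\times$ preserves the symplectic form. So $T_p\LG$ has $d$ positive weights and $d$ negative weights. The scalars of $W$ act on $H_c$ by inner automorphisms, hence trivially on $Z_c$. So all the weights are divisible by $m$.

By the Bia\l ynicki-Birula theorem, there is a $\CM^\times$-stable cell $C\subset\LG$ through $p$ such that $\CM[C]=\CM[t_1,\dots,t_d]$, where each $t_i$ is homogeneous of degree a positive multiple of $m$. Functions of negative degree vanish on $C$, so $\pi^\vee(C)=\{0\}$. Therefore $\pi|_C$ has finite fibres and $\dim\pi(C)=d$.

Let $S$ be the stratum containing a dense open subset of $\pi(C)$. The leaf $\LG$ has a point over $S$, so $2\dim S\leqslant\dim\LG$ by Proposition \ref{prop:BE}. Hence $\pi(C)\cap S$ is dense in $S$, and the assumption on $f$ gives $f|_C\ne0$.

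Since $f$ has degree $m$, the function $f|_C$ is a nonzero \emph{linear} combination of the $t_i$. Thus $df$ does not vanish on $T_p\LG$, which means $\xi_f(p)\neq0$.
\end{proof}

\begin{lem}\label{lem:inert}
Assume that $W$ is an irreducible Coxeter group or $G(\ell,1,n)$ with $\ell\geqslant2$. Then, for each $c$, every inert point is cuspidal.
\end{lem}
\begin{proof}
For $G(\ell,1,n)$, apply Lemma \ref{lem:weights} with $m=\ell$ and $f=\sum_ix_i^\ell$. Indeed, a nonzero space $V^{W'}$ contains a nonzero vector whose coordinates are zero or $\ell$-th roots of unity, and $f$ is positive on this vector.

Now let $W$ be a Coxeter group, and let $Q\in A$ and $Q^\vee\in A^\vee$ be the invariant quadratic forms. If $-1\in W$, apply Lemma \ref{lem:weights} with $m=2$ and $f=Q$, which is positive definite on real points. The remaining groups have type $A_n$, $D_n$, $I_2(m)$ or $E_6$.

The elements $Q,\eu,Q^\vee$ span a copy of $\mathfrak{sl}_2$. It integrates to the action of $\mathrm{SL}_2$ coming from $V\oplus V^*\simeq V\otimes\CM^2$. An inert point $p$ is fixed by a Borel subgroup. Since $\ZC_c$ is affine, $p$ is fixed by $\mathrm{SL}_2$. An element of $\mathrm{SL}_2$ exchanges $A$ and $A^\vee$. So $\xi_g(p)=0$ for all $g$ in the Poisson algebra generated by $A$ and $A^\vee$.

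In types $A_n$, $D_n$ and $I_2(m)$, the algebras $A$ and $A^\vee$ generate $\CM[V\times V^*]^W$ as a Poisson algebra, see \cite[Appendix 2]{Wal} and \cite{Hun}. By induction on the filtration, they generate $Z_c$. Hence $p$ is cuspidal.

Consider type $E_6$, where $c$ is a single number. If $c=0$, the only fixed point is the origin, which is cuspidal. Assume $c\ne0$. Since $\eu$ is a multiple of $\{Q,Q^\vee\}$, we have $\eu(p)=0$. The value of $\eu$ at the fixed point of a character $\chi$ is a nonzero multiple of $\chi(s)/\chi(1)$, where $s$ is a reflection. Exactly five irreducible characters vanish on $s$, namely
$$
\phi_{10,9},\quad\phi_{20,10},\quad\phi_{60,8},\quad\phi_{80,7},\quad\phi_{90,8}.
$$
They form the cuspidal Lusztig family. By Ciubotaru \cite{Ciu}, this family is contained in the Calogero-Moser family of a cuspidal point. So $p$ is that point.
\end{proof}

A parabolic subgroup of a Coxeter group or of $G(\ell,1,n)$ is a product of groups covered by Lemma \ref{lem:inert}. Its Calogero-Moser space is the corresponding product, and the components of an inert point are inert. Proposition \ref{prop:criterion} now gives our first main result.

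\begin{theo}\label{thm:orbits}
Let $W$ be a finite Coxeter group or $G(\ell,1,n)$, and let $c$ be any parameter. The orbits of $G_c$ on $\ZC_c$ are the symplectic leaves.
\end{theo}

\begin{coro}
For these groups, the subgroup of $\Aut(\ZC_c)$ generated by all $\mathbb G_a$-actions is infinitely transitive on the smooth locus.
\end{coro}
\begin{proof}
It is transitive by Theorem \ref{thm:orbits}. For this subgroup, on an irreducible affine variety of dimension at least $2$, transitivity on the smooth locus implies infinite transitivity \cite[Theorem 0.1]{AFKKZ}.
\end{proof}

\begin{exemple}\label{ex:G16}
The theorem does not hold for all complex reflection groups. Take $W=G_{16}\simeq \mathrm{SL}_2(\mathbb F_5)\times\ZM/5\ZM$. Its degrees are $20$ and $30$, and its center has order $10$. Let $c$ be generic and let $\chi$ be an irreducible character of degree $6$.

The eigenvalue multiplicities of a reflection in $\chi$ are a cyclic shift of $(2,1,1,1,1)$. The five characters of degree $6$ give five different shifts, and all other irreducible characters have smaller degree. So $\eu$ separates $\chi$ from all other characters, and $\{\chi\}$ is a family.

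The baby Verma module of $\chi$ is a multiple of the regular representation of $W$, and all its composition factors are isomorphic. So its simple quotient has dimension divisible by $|W|$, and the fixed point $p$ of $\chi$ is smooth \cite{EG,BG}.

By \cite{Bel2}, the cell $C$ of Lemma \ref{lem:weights} then has degree $\chi(1)=6$ over $V/W$. Its weights $h_1,h_2$ are multiples of $10$ satisfying $20\cdot30=6h_1h_2$. Hence the weights of $T_p\ZC_c$ are $\pm10$, and all the basic invariants have zero differential at $p$. Thus $G_c$ fixes a point of the open leaf.
\end{exemple}

\section{Quiver varieties}

\subsection{The group}\label{subs:group}
Let $Q$ be a quiver and let $\overline Q$ be its double, with arrows $h$ and $h^*$ for $h\in Q$. Denote by $\Aut_\omega(Q)$ the group of automorphisms of the path algebra $\CM\overline Q$ that fix the vertex idempotents and the element $\omega=\sum_{h\in Q}[h,h^*]$.

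This group acts on the affine quiver variety of semisimple representations of a given dimension vector on which $\omega$ acts by given scalars $\theta=(\theta_i)$. The variety has finitely many leaves \cite{BS}. The \emph{Bocklandt-Le Bruyn conjecture} says that the action is transitive when all these representations are simple. In that case the variety is a single leaf.

A closed path is \emph{oriented} if it never contains both $h$ and $h^*$. The Hamiltonian flow of its trace fixes the arrows of the path and adds cyclic derivatives to the opposite arrows. So this flow comes from $\Aut_\omega(Q)$. The same holds for the Hamiltonian scalings $h\mapsto th$, $h^*\mapsto t^{-1}h^*$.

A \emph{framing} $\wb=(w_i)$ adds a vertex $\infty$ of dimension $1$, joined to each vertex $i$ by $w_i$ edges. We write $\XC_\theta(\db,\wb)$ for the resulting variety, where $\db$ and $\theta$ refer to the original vertices.

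\subsection{Reduction to the open leaf}\label{subs:reduction}
Consider the cyclic quiver with vertices $\ZM/\ell\ZM$, framed by one edge at $0$, and write $\XC_\theta(\db)$ for its quiver variety. A representation consists of spaces $M_i$ and maps $X_i\colon M_{i+1}\to M_i$, $Y_i\colon M_i\to M_{i+1}$, $u\colon\CM\to M_0$, $v\colon M_0\to\CM$ such that
$$
X_iY_i-Y_{i-1}X_{i-1}+\delta_{i,0}\,uv=\theta_i .
$$
Set $a=-\sum_i\theta_i$ and $\delta=(1,\dots,1)$. In this subsection and the next one we assume $a\neq0$.

Let $\GC$ be the subgroup of $\Aut_\omega$ generated by
$$
\Phi_{k,t}\colon Y\mapsto Y+tX^{k\ell-1},\qquad\Psi_{k,t}\colon X\mapsto X+tY^{k\ell-1}\qquad(k\geqslant1,\ t\in\CM).
$$
Up to rescaling $t$, these are the flows of $\tr X^{k\ell}$ and $\tr Y^{k\ell}$.

The variety $\XC_\theta(n\delta)$ is isomorphic to a Calogero-Moser space of $G(\ell,1,n)$. The isomorphism respects the brackets up to a nonzero scalar, and it matches these traces with multiples of the power sums in $A$ and $A^\vee$, see \cite[\S11]{EG} and \cite{Gor,Mar}. So, by Theorem \ref{thm:orbits}, the group $\GC$ is transitive on the open leaf $\XC_\theta(n\delta)^\reg$.

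We need the following results of \cite[\S3]{Mak}.
\begin{itemize}
\item For each $\db'$ there is at most one semisimple unframed representation $L(\db')$ of dimension vector $\db'$.
\item Each leaf of $\XC_\theta(\db)$ is the set of classes $[M\oplus L(\db-\db')]$, where $\db'$ is fixed and $M$ runs over the simple framed representations of dimension vector $\db'$.
\item A sequence of Lusztig's reflection isomorphisms \cite{Lus} identifies this set of simple representations with $\XC_{\theta'}(n\delta)^\reg$, for some $n\geqslant0$ and some $\theta'$ with the same value of $a$.
\end{itemize}

\begin{lem}\label{lem:equivariant}
The resulting bijection between the leaf and $\XC_{\theta'}(n\delta)^\reg$ is $\GC$-equivariant.
\end{lem}
\begin{proof}
The group $\GC$ preserves direct sums, dimension vectors and simplicity. By uniqueness, it fixes the class of $L(\db-\db')$. It remains to consider a reflection at a vertex $i$ with $\theta_i\ne0$, where $\ell\geqslant2$.

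Set $\widetilde M=M_{i-1}\oplus M_{i+1}$, with an extra summand $\CM$ if $i=0$. Consider the maps
$$
\inn=(-Y_{i-1},X_i,u)\colon\widetilde M\to M_i,\qquad\out=(X_{i-1},Y_i,v)^{\mathrm t}\colon M_i\to\widetilde M,
$$
where $u$ and $v$ are omitted if $i\neq0$. The reflected representation $M'$ has the same spaces and maps away from $i$. It is characterized by
$$
\out'\circ\inn'=\out\circ\inn-\theta_i .
$$
In particular, $M$ and $M'$ have the same composition $X_{i-1}X_i$. So they have the same powers of $X$ between vertices different from $i$.

View $K=X^{k\ell-2}\colon M_{i-1}\to M_{i+1}$ as an endomorphism of $\widetilde M$ of square zero, and set $g=1+tK$. Then $\Phi_{k,t}$ replaces $(\inn,\out)$ by $(\inn\circ g^{-1},g\circ\out)$. The same $g$ works for $M'$, and the arrows away from $i$ are modified in the same way in $M$ and $M'$. The characterization of $M'$ is invariant under conjugation by $g$. Hence $\Phi_{k,t}$ commutes with the reflection. The proof for $\Psi_{k,t}$ is the same.
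\end{proof}

\subsection{Infinite transitivity}
Fix $n\geqslant1$. Let $U\subset\XC_\theta(n\delta)$ be the open subset where $X^\ell$ has $n$ distinct nonzero eigenvalues $q_1,\dots,q_n$ on $M_0$.

At a point of $U$, we may take $X_0=\dots=X_{\ell-2}=1$ and $X_{\ell-1}=q=\mathrm{diag}(q_1,\dots,q_n)$. Set $z=X_0Y_0$ and $\sigma_i=\theta_1+\dots+\theta_i$, with $\sigma_0=0$. The relations become
$$
X_iY_i=z+\sigma_i\quad(0\leqslant i\leqslant\ell-1),\qquad z-q^{-1}zq+uv=-a .
$$
After conjugation by a diagonal matrix, we get $v=(1,\dots,1)$, $u=-a(1,\dots,1)^{\mathrm t}$ and
$$
z_{ij}=\frac{aq_i}{q_i-q_j}\qquad(i\ne j).
$$
The entries $\eta_i=z_{ii}$ are arbitrary.

These representations are simple, because the degree $0$ part of a subrepresentation is spanned by eigenvectors of $q$, and the entries of $u$ and $v$ are nonzero. So $U$ is a dense open subset of the open leaf. A point of $U$ is determined by the unordered pairs $(q_i,\eta_i)$, and the symplectic form is $\pm\sum_id\eta_i\wedge d\log q_i$. The automorphism $\Phi_{k,t}$ acts by $z\mapsto z+tq^k$. On $M_0$ we have
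$$
Y^\ell=q^{-1}R(z),\qquad R(z)=\prod_{i=0}^{\ell-1}(z+\sigma_i).
$$

\begin{prop}\label{prop:infinite}
The group $\GC$ is infinitely transitive on $\XC_\theta(n\delta)^\reg$.
\end{prop}
\begin{proof}
The set of $s$-tuples of distinct points is connected. So it is enough to show that the orbit $O$ of such a tuple is open. The orbit is irreducible and projects onto each factor, so it meets $U^s$.

Choose $p=(p_1,\dots,p_s)\in O\cap U^s$ such that the number $e$ of distinct values among the $sn$ eigenvalues is maximal. Eigenvalues that coincide at $p$ then coincide on an analytic neighbourhood $O'$ of $p$ in $O$. We obtain $e$ holomorphic functions $\zeta_1,\dots,\zeta_e$ on $O'$.

\smallskip
\emph{Step 1: some vector fields tangent to $O'$.}
Fix $k$ such that $N=k\ell\geqslant3$. Let $\zeta$ be one of the $\zeta_j$. Let $\varepsilon$ be the function equal to $1$ near $\zeta(p)$, and equal to $0$ near the other values $\zeta_j(p)$. Near each $p_m$, define functions $E$ and $H_j$ by
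$$
E=\tr(q\,\varepsilon(q)),\qquad \tr\big(q^{-1}R(z+t\varepsilon(q))\big)^k=\sum_jH_jt^j .
$$
We use the same letters for their sums over the $s$ factors.

The fields $\xi_E$ and $\xi_{H_j}$ are tangent to $O'$. To see this, first replace $\varepsilon$ by a polynomial $\psi$ without constant term. Then $E$ is a linear combination of the $\tr q^r$. The substitution $z\mapsto z+t\psi(q)$ is an element of $\GC$, and $\tr (q^{-1}R(z))^k$ generates a flow in $\GC$. So the claim holds for $\psi$. Now, at a given point of $O'$, choose $\psi$ agreeing with $\varepsilon$ to first order at all the eigenvalues. This does not change the differentials of $E$ and $H_j$ at that point.

If $p_m$ does not have the eigenvalue $\zeta$, it contributes $0$ to $E$, $H_{N-1}$ and $H_{N-2}$. If it has the eigenvalue $q_i=\zeta$, then $\varepsilon(q)$ is the matrix unit $E_{ii}$, and the contributions are
$$
E=q_i,\qquad H_{N-1}=q_i^{-k}(N\eta_i+\alpha),
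$$
$$
H_{N-2}=q_i^{-k}\Big(\tbinom N2\eta_i^2+\beta\eta_i+\gamma\Big)+\sum_{j\ne i}\rho(q_i,q_j).
$$
Here the constants $\alpha,\beta,\gamma$ depend only on $k$ and $\theta$, and
$$
\rho(q_i,q_j)=k\,q_i^{-k}\Big(\ell-1+\frac{q_i}{q_j}\Big)z_{ij}z_{ji}
=-ka^2q_i^{-k}\Big(\ell-1+\frac{q_i}{q_j}\Big)\frac{q_iq_j}{(q_i-q_j)^2}.
$$
Indeed, a term of $H_{N-2}$ keeps two of the $N$ factors $z+\sigma_r$ and replaces the others by $E_{ii}$. Off-diagonal entries of $z$ appear only if these two factors are cyclically adjacent. There are $N$ adjacent pairs, and $k$ of them are separated by $q^{-1}$.

\smallskip
\emph{Step 2: the case $e=sn$.}
The field $\xi_{H_{N-1}}$ moves $\zeta$ with nonzero speed and fixes the other $\zeta_j$. So $\zeta_1,\dots,\zeta_e$ have independent differentials on $O'$. The field $\xi_E$ fixes all the eigenvalues and moves only the momenta attached to $\zeta$. Letting $\zeta$ vary, we obtain $2e$ independent vector fields tangent to $O'$. If $e=sn$, the orbit is therefore open.

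\smallskip
\emph{Step 3: the case $e<sn$ is impossible.}
Suppose that two components, say the first two, share an eigenvalue $\zeta$ on $O'$. Denote the corresponding coordinates by $(q^{(1)},\eta^{(1)})$ and $(q^{(2)},\eta^{(2)})$. Apply the tangent field $\xi_{H_{N-2}}$ to the identity $q^{(1)}=q^{(2)}$. This gives $\eta^{(1)}=\eta^{(2)}$ on $O'$. Applying the same field to this new identity gives
$$
\sum_{\zeta'\in S_1}\frac{\partial\rho}{\partial\zeta}(\zeta,\zeta')=\sum_{\zeta'\in S_2}\frac{\partial\rho}{\partial\zeta}(\zeta,\zeta'),
$$
where $S_m\subset\{\zeta_1,\dots,\zeta_e\}$ is the set of the other eigenvalues of the $m$-th component.

By Step 2, this is an identity of rational functions in the independent variables $\zeta_1,\dots,\zeta_e$. Since $a\neq0$, the function $\partial\rho/\partial\zeta$ has a pole of order $3$ along $\zeta=\zeta'$. Hence $S_1=S_2$.

So the two components share all their eigenvalues. The argument above, applied to each eigenvalue, shows that they also share all their momenta. Thus $p_1=p_2$, which is a contradiction.
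\end{proof}

Lemma \ref{lem:equivariant} transports Proposition \ref{prop:infinite} to an arbitrary leaf.

\begin{theo}\label{thm:infinite}
Let $\ell\geqslant1$, let $\db$ be any dimension vector and assume $a\neq0$. The orbits of $\GC$ on $\XC_\theta(\db)$ are the symplectic leaves, and $\GC$ is infinitely transitive on each leaf of positive dimension.
\end{theo}

\subsection{Framings of higher rank}

\begin{theo}\label{thm:framed}
Let $Q$ be the Jordan quiver or a quiver of type $A$, $D$ or $E$. Assume $w_i\geqslant1$ for each vertex $i$. For all $\db$ and $\theta$, the symplectic leaves of $\XC_\theta(\db,\wb)$ are the orbits of the group generated by the scalings and the flows of oriented closed paths of the framed quiver. In particular, the Bocklandt-Le Bruyn conjecture holds for these varieties.
\end{theo}
\begin{proof}
Let $P$ be the Poisson algebra generated by the corresponding Hamiltonians. By Lemma \ref{lem:general}, it is enough to show that $P$ is the whole coordinate ring.

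Index the framing edges by $\alpha,\beta,\gamma$, and let $u_\alpha,v_\alpha$ be their arrows. For a path $p$ in $\overline Q$, set $m_{\alpha\beta}(p)=v_\alpha pu_\beta$. The functions $m_{\alpha\beta}(p)$ and $\tr p$ generate the coordinate ring \cite{LBP}. We show that they lie in $P$ by induction on the length $N$ of $p$.

For $N=0$, the traces are constant. The function $v_\alpha u_\beta$ is the trace of an oriented path if $\alpha\ne\beta$, and it generates a scaling if $\alpha=\beta$.

Assume $N\geqslant1$, and write $\equiv$ for congruence modulo the vector space $P$. The moment map relation says that the component of $\omega$ at a vertex $i$ of $Q$ equals $\theta_i-\sum u_\alpha v_\alpha$, where the sum is over the framing edges at $i$. Inserting this in a path produces polynomials in generators of smaller length. So, modulo $P$, the functions $m_{\alpha\beta}(p)$ and $\tr p$ depend only on the image of $p$ in the preprojective algebra $\Pi=\CM\overline Q/(\omega)$.

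Write $p=p_1h$, where $h$ is an arrow of $\overline Q$ from the vertex of $\gamma$ to the vertex of $\beta$. We can choose $\beta\ne\gamma$, except for the Jordan quiver with framing of rank $1$, where the rest of this paragraph is not needed. Then $m_{\beta\gamma}(h)$ is the trace of an oriented path, and $m_{\alpha\beta}(p_1)\in P$ by induction. Up to an overall sign,
$$
\{m_{\alpha\beta}(p_1),m_{\beta\gamma}(h)\}=m_{\alpha\gamma}(p_1h)-\delta_{\alpha\gamma}\,m_{\beta\beta}(hp_1)
+\sum\pm\, m_{\alpha\gamma}(p')\,m_{\beta\beta}(p''),
$$
where the sum is over the factorizations $p_1=p'h^*p''$. The sum lies in $P$ by induction. Hence $m_{\alpha\gamma}(p)\equiv0$ for $\alpha\ne\gamma$, and $m_{\alpha\alpha}(p_1h)\equiv m_{\beta\beta}(hp_1)$. If $p$ is closed and $\alpha\ne\beta$ are both at its base vertex, then
$$
m_{\alpha\alpha}(p)-m_{\beta\beta}(p)=\pm\{m_{\alpha\beta}(p),v_\beta u_\alpha\}\equiv0 .
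$$

Thus the class $\tau(p)$ of $m_{\alpha\alpha}(p)$ modulo $P$ does not depend on $\alpha$. Both $\tau(p)$ and the class of $\tr p$ depend only on the image of $p$ in $\Pi/[\Pi,\Pi]$.

For a Dynkin quiver, $\Pi/[\Pi,\Pi]$ vanishes in positive degrees \cite{EE}, and the induction step is complete.

For the Jordan quiver, we have $\Pi=\CM[X,Y]$. The function $\tr(X^iY^j)$ is a nonzero multiple of $\{\tr X^{i+1},\tr Y^{j+1}\}$, so $\tr p\equiv0$ for every $p$ of length $N$. For $p=(X+tY)^N$ we have $\tr(p[X,Y])=0$. The moment map relation then gives $\sum_\alpha m_{\alpha\alpha}(p)=\theta\tr p\equiv0$, so $\tau(p)=0$. These elements $p$ span the degree $N$ part of $\Pi$, which completes the induction.
\end{proof}

\subsection{Trees}

\begin{lem}\label{lem:tree}
If the underlying graph of $Q$ is a tree, then $\Aut_\omega(Q)$ consists of scalings. It acts trivially on every quiver variety of $Q$.
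\end{lem}
\begin{proof}
Let $\varphi\in\Aut_\omega(Q)$. Choose a root and argue by induction from the leaves of the tree. Consider a vertex $i$ such that $\varphi$ acts by a scaling on all the edges at $i$, except possibly one edge $\{h,h^*\}$. The component of $\omega$ at $i$ is fixed. After exchanging $h$ and $h^*$ if necessary, this gives $\varphi(h)\varphi(h^*)=hh^*$.

The maximal length of the paths occurring in an element is additive for such a product. Moreover, $\varphi(h)$ and $\varphi(h^*)$ have no term of length $0$, because $h$ is not a loop. So both have length $1$. There is only one edge between the endpoints of $h$, so $\varphi(h)=th$ and $\varphi(h^*)=t^{-1}h^*$ for some $t\in\CM^\times$.

On a tree, every scaling is induced by scalar changes of basis at the vertices. Hence it fixes each isomorphism class of representations.
\end{proof}

Let $\Gamma\subset \mathrm{SL}_2(\CM)$ be a finite subgroup. Consider its McKay quiver, framed by one edge at the trivial representation, and let $\delta$ be the minimal imaginary root. For generic $\theta$, all the representations of dimension vector $n\delta$ are simple. The quiver variety is then the smooth Calogero-Moser space of $\Gamma\wr\mathfrak S_n$, of dimension $2n$, see \cite[\S11]{EG}.

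\begin{coro}\label{coro:wreath}
Let $n\geqslant1$ and let $\theta$ be generic. The group $\Aut_\omega$ is transitive on the Calogero-Moser space of $\Gamma\wr\mathfrak S_n$ if and only if $\Gamma$ is cyclic, and in that case it is infinitely transitive. In particular, the Bocklandt-Le Bruyn conjecture is false in general.
\end{coro}
\begin{proof}
If $\Gamma$ is cyclic, apply Theorem \ref{thm:infinite}. Otherwise the framed McKay graph is a tree, and the action is trivial by Lemma \ref{lem:tree}.
\end{proof}

\end{document}
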